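\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\inv}{^{-1}}
\newcommand{\si}{\sigma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}

\title[Surfaces with $p_g=q=3$: a short proof]{A short proof of the classification of surfaces with $p_g=q=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hacon--Pardini and Pirola, the minimal complex surfaces of
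general type with $p_g=q=3$ form two families: symmetric squares of curves of
genus $3$, and quotients of products of curves of genera $2$ and $3$ by a free
involution. We give a short proof by classical means. The main ingredients are
Hodge theory, the Arakelov inequality and one differential of a Leray spectral
sequence. Neither generic vanishing theory nor Fourier--Mukai inversion is
needed.
\smallskip

\noindent 2020 Mathematics Subject Classification: 14J29.
\end{abstract}
\maketitle

\section{Introduction}
A minimal surface of general type $X$ with $\chi(\OO_X)=1$ has $p_g=q\le 4$,
and the value $4$ is attained only by products of two curves of genus $2$
(cf. \cite{appendice}). For $p_g=q=3$ there are exactly two families, one with
$K_X^2=6$ and one with $K_X^2=8$ (cf. Theorem \ref{main}). Catanese, Ciliberto
and Mendes Lopes \cite{ccm} described both, and characterized the first by the
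value of $K_X^2$ and the second by the presence of a genus $2$ pencil. The list
was shown to be complete by Hacon and Pardini \cite{hp} and, independently, by
Pirola \cite{piro}, who builds on the methods and results of \cite{ccm}. In this
note we prove the whole classification without using any result of these three
papers.

The difficult case is that of a surface with no pencil over a curve of genus
$\ge 2$. Hacon and Pardini treat it in two stages. First they show that
$H^1(X,P)=0$ for all nontrivial $P\in\Pic^0(X)$. For this they need the theorems
of Green--Lazarsfeld, Simpson, Beauville and Ein--Lazarsfeld on the locus where
$H^1(X,P)\ne 0$, together with results on abelian covers and isotrivial
fibrations. Then they quote Hacon's characterization of theta divisors
\cite{fourier}. That characterization has since been extended and reproved
(cf. \cite{blnp}, Proposition 3.1, \cite{lp}, Proposition 3.13, \cite{pareschi},
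Theorem 5.1), and the classification has been generalized to higher dimension
\cite{jlt}, always within generic vanishing theory. The argument closest to
ours is that of \cite{blnp}. It relies on the torsion-freeness criterion of
Pareschi and Popa, on Grothendieck duality and on Mukai's inversion theorem.

We keep the two stages, but give a direct argument for each. The first becomes
short if one starts from the bound $K_X^2\le 7$, which comes from counting Betti
numbers. A single nontrivial $P$ with nonzero $H^1$ yields, by the Hodge index
theorem, a pencil over an elliptic curve with two multiple fibres, and such a
pencil forces $K_X^2\ge 8$ (cf. Proposition \ref{vanishing}). We never need to
know whether $P$ is torsion or whether it moves in a family. In the second
stage we push forward the bundles $\omega_X\otimes P$ to a line bundle $M\inv$
on $\Pic^0(X)$. One differential of the Leray spectral sequence shows both that
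$M$ is a principal polarization and that its theta divisor is the Albanese
image of $X$ (cf. Proposition \ref{theta}). The Miyaoka--Yau inequality, which
enters the last step of \cite{hp}, is not needed either.
\medskip

\paragraph{{\bf Acknowledgements}}
Several ideas below are borrowed. Besides the overall plan, we take from
\cite{hp} the dimension count for decomposable tensors, the use of an
inequality for fibrations on a cyclic \'etale cover, and the final estimate of
the degree of the Albanese map. The relation between twisted $1$-forms and
multiple fibres is due to Beauville \cite{annulation}. Proposition \ref{pencil}
is known from \cite{ccm}, and the argument we give for it is the standard one.
The bound $K_X^2\le 7$ is not claimed as new: the injectivity behind it is a
case of Theorem 1 of \cite{cp}, and we believe that the bound also plays a role
in \cite{piro}, which we have not been able to consult. Recognizing a theta
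divisor from direct images of the Poincar\'e bundle goes back to
\cite{fourier}. The top direct image is computed in general in the appendix of
\cite{blnp}, and for abelian varieties in \cite{mumford}, \S 13.
\medskip

\paragraph{{\bf Notations and conventions}}
Varieties are complex and projective. A {\em pencil of genus $b$} on a smooth
surface is a surjective morphism with connected fibres onto a smooth curve of
genus $b$. Every $P\in\Pic^0(X)$ is a flat unitary bundle, so conjugation of
harmonic forms gives $h^1(X,P\inv)=h^0(X,\Omega^1_X\otimes P)$. On an abelian
variety, $t_z$ is the translation by $z$, and a {\em theta divisor} is an ample
effective divisor $\Theta$ with $h^0(\OO(\Theta))=1$.

\section{The classification}
We fix the following setting.
\begin{assu}\label{ipotesi}
The surface $X$ is smooth, minimal and of general type, and $p_g(X)=q(X)=3$.
\end{assu}
Thus $\chi(\OO_X)=1$. Let $a\colon X\to A$ be the Albanese map, normalized so
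that its image $Y:=a(X)$ contains $0$. The variety $Y$ generates the abelian
threefold $A$. The two known constructions are as follows.
\medskip

\noindent{\bf Example 1.} Let $S$ be the symmetric square of a smooth curve $C$
of genus $3$. Then $q(S)=h^0(\omega_C)=3$ and
$p_g(S)=\dim\bigwedge^2H^0(\omega_C)=3$. The Abel--Jacobi map sends $S$
birationally onto a theta divisor $\Theta$ of the Jacobian of $C$. It is an
isomorphism unless $C$ is hyperelliptic, in which case it contracts one
$(-2)$-curve to a node (cf. \cite{LB}, \S 11.2). By adjunction $K_S$ is the
pull-back of $\Theta$. So $K_S$ is nef and $K_S^2=\Theta^3=6$.
\medskip

\noindent{\bf Example 2.} Let $\Z_2$ act on a curve $C_1$ of genus $2$ with
elliptic quotient, and freely on a curve $C_2$ of genus $3$. The diagonal action
on $C_1\times C_2$ is free. Hence $S:=(C_1\times C_2)/\Z_2$ has ample canonical
class, $K_S^2=8$, $\chi(\OO_S)=1$ and $q(S)=1+2=3$.
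\medskip

\begin{thm}\label{main}
Under Assumption \ref{ipotesi}, one of the following holds:
\begin{itemize}
\item[i)] $X$ is as in Example 1, and $K_X^2=6$;
\item[ii)] $X$ is as in Example 2, and $K_X^2=8$.
\end{itemize}
\end{thm}

Apart from Hodge theory, base change and the elements of surface theory, we
rely on the classical results collected in the next two statements.

\begin{thm}[Arakelov, Beauville]\label{arakelov}
Let $S$ be a minimal surface of general type with a pencil of genus $b$ whose
general fibre has genus $g$ (so $g\ge 2$). Then:
\begin{itemize}
\item[i)] $K_S^2\ge 8(b-1)(g-1)$;
\item[ii)] $\chi(\OO_S)\ge (b-1)(g-1)$, and in case of equality the pencil is a
holomorphic fibre bundle.
\end{itemize}
\end{thm}
\begin{proof}
See \cite{appendice}, Corollary on page 344.
\end{proof}

\begin{thm}\label{abelian}
Let $T$ be an abelian variety of dimension $n>0$.
\begin{itemize}
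\item[i)] An effective divisor on $T$ that is not ample is invariant under
translation by a nonzero abelian subvariety.
\item[ii)] If $Q\in\Pic^0(T)$ is nontrivial, then $H^i(T,Q)=0$ for all $i$.
\item[iii)] If $M$ is an ample line bundle, then $h^0(M)=c_1(M)^n/n!$. If this
number is $1$, then $z\mapsto t_z^*M\otimes M\inv$ is an isomorphism
$T\to\Pic^0(T)$.
\item[iv)] If $n=3$ and $\Theta\subset T$ is an irreducible theta divisor, then
$(T,\Theta)$ is the polarized Jacobian of a smooth curve of genus $3$.
\end{itemize}
\end{thm}
\begin{proof}
For i), ii) and iii) see \cite{mumford}, \S 6, \S 8 and \S 16 respectively. For
iv) see \cite{LB}, Corollary 11.8.2.
\end{proof}

We first dispose of the surfaces that have a pencil of genus $\ge 2$.

\begin{prop}\label{pencil}
If $X$ has a pencil $X\to B$ of genus $b\ge 2$, then $X$ is as in Example 2.
\end{prop}
\begin{proof}
By Theorem \ref{arakelov}, ii), we have $b=2$ and the pencil is a bundle whose
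fibre $C_1$ has genus $2$. Since $\Aut(C_1)$ is finite, the bundle is determined
by its monodromy. That is, $X=(C_1\times C_2)/G$, where $G\subset\Aut(C_1)$ is
the monodromy group, $C_2\to B$ is a connected \'etale $G$-cover, and $G$ acts
diagonally. Counting invariant $1$-forms gives $3=g(C_1/G)+2$, so $C_1/G$ is
elliptic.

Let $C_1\to C_1/G$ have $r$ branch points, with ramification indices $m_i\ge2$.
The Hurwitz formula reads $2=|G|\sum(1-1/m_i)$, whence $r\ge 1$, $|G|\ge 2$ and
$r|G|\le 4$. In particular $G$ is abelian. On a once punctured torus a loop
around the puncture is a commutator, so $r\ne 1$. Therefore $|G|=2$ and $C_2$
has genus $3$.
\end{proof}

\begin{prop}\label{seven}
If $X$ has no pencil of genus $\ge 2$, then $Y$ is an ample divisor, the map
$a^*\colon H^2(A,\R)\to H^2(X,\R)$ is injective, and $K_X^2\le 7$.
\end{prop}
\begin{proof}
A curve that generates an abelian variety of dimension $\ge 2$ has geometric
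genus $\ge 2$. By Stein factorization, $X$ cannot map onto such a curve. Hence
$Y$ is a divisor. If $Y$ were invariant under a nonzero abelian subvariety
$A_0$, then $Y/A_0$ would be an irreducible divisor through $0$ generating
$A/A_0$. It would thus be a curve generating an abelian surface, which we have
just excluded. So $Y$ is ample by Theorem \ref{abelian}, i).

If $a^*\alpha=0$, the projection formula gives $\alpha\cup[Y]=0$, and then
$\alpha=0$ by the hard Lefschetz theorem on the threefold $A$. Consequently
$b_2(X)\ge b_2(A)=15$. As $b_1(X)=6$, Noether's formula gives
\[
K_X^2=12-\bigl(2-2b_1(X)+b_2(X)\bigr)=22-b_2(X)\le 7.\qedhere
\]
\end{proof}

The next statement is Proposition 2.8 of \cite{hp}. We deduce it from
Proposition \ref{seven}.

\begin{prop}\label{vanishing}
If $X$ has no pencil of genus $\ge 2$, then $H^1(X,P)=0$ for every nontrivial
$P\in\Pic^0(X)$.
\end{prop}
\begin{proof}
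Suppose that $h:=h^1(P\inv)=h^0(\Omega^1_X\otimes P)$ is positive for some
nontrivial $P$. Since $\chi(P\inv)=1$ and $h^0(P\inv)=0$, we have
$h^0(\omega_X\otimes P)=h+1$. So the kernel of the wedge product
\[
H^0(\Omega^1_X)\otimes H^0(\Omega^1_X\otimes P)\longrightarrow
H^0(\omega_X\otimes P)
\]
is defined by $h+1$ linear equations. These have a common zero on the Segre
variety $\PP^2\times\PP^{h-1}$, which has dimension $h+1$. We obtain nonzero
forms $\si\in H^0(\Omega^1_X)$ and $\tau\in H^0(\Omega^1_X\otimes P)$ with
$\si\wedge\tau=0$. Thus $\tau=\varphi\si$ for a rational section $\varphi$ of
$P$.

Write $\dv\varphi=D_0-D_\infty$, with $D_0$ and $D_\infty$ effective and without
common components. These two divisors are numerically equivalent, and they are
nonzero because $P$ is nontrivial. In particular
$D_\infty^2=D_0D_\infty\ge 0$. Since $\tau$ is holomorphic, $\si$ vanishes along
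$D_\infty$.
\smallskip

\noindent{\em Step 1: $\si$ comes from a pencil of genus $1$.}
Write $\si=a^*\si_A$, and let $\eta\in H^2(A,\R)$ be the class of
$i\si_A\wedge\bar\si_A$. By Proposition \ref{seven} the real $(1,1)$-class
$a^*\eta$ is nonzero. It satisfies $(a^*\eta)^2=0$ and
$a^*\eta\cdot D_\infty=0$, so by the Hodge index theorem
$[D_\infty]=a^*(c\eta)$ for some real $c\ne 0$. As $a^*$ is injective and
defined over $\Q$, the class $c\eta$ is rational.

Regard $c\eta$ as an alternating form on $H_1(A,\R)$, the tangent space of $A$
at $0$. Its radical is the complex plane $\ker\si_A$. This plane is therefore a
rational subspace, hence tangent to an abelian surface $A_0\subset A$, and
$\si_A$ is pulled back from $A/A_0$. The Stein factorization of $X\to A/A_0$ is
a pencil $f\colon X\to E$ of positive genus, hence of genus $1$. The form $\si$
is the pull-back of a nowhere vanishing $1$-form on $E$, and $a^*\eta$ is a
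multiple of the class of a fibre.
\smallskip

\noindent{\em Step 2: two fibres of $f$ are divisible by the same prime $\ell$.}
By Step 1, $D_0$ and $D_\infty$ have degree $0$ on the fibres $F_t:=f^*(t)$, so
they are supported on fibres. Since $\dv\varphi$ is numerically trivial,
Zariski's lemma gives
\[
\dv\varphi=\sum_{t\in E}r_tF_t,\qquad r_t\in\Q,\qquad \sum_t r_t=0.
\]
Near a general point of a component of $F_t$ of multiplicity $n$, the map $f$ is
$(z,w)\mapsto z^n$ in suitable coordinates. So $\si$ vanishes to order exactly
$n-1$ along this component, and the regularity of $\tau$ gives $nr_t+n-1\ge 0$.
Hence $r_t>-1$ for all $t$. Some coefficient $r_{t_1}$ is negative, and it is
then not an integer. Let $\ell$ be a prime dividing its denominator. Because
$\sum r_t=0$, the prime $\ell$ also divides the denominator of $r_{t_2}$ for
some $t_2\ne t_1$. The divisors $r_{t_i}F_{t_i}$ are integral, so
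$F_{t_i}=\ell G_i$ with $G_i$ an integral divisor, for $i=1,2$.
\smallskip

\noindent{\em Step 3: $K_X^2\ge 8$.}
Let $g\ge 2$ be the genus of a general fibre of $f$. We have
$2g-2=\ell K_XG_1$, and $K_XG_1$ is even because $G_1^2=0$. Thus $g-1\ge\ell$.

The divisor $t_1+(\ell-1)t_2$ is divisible by $\ell$ in $\Pic(E)$. Extracting an
$\ell$-th root and normalizing, we get a cyclic cover $E'\to E$ of degree
$\ell$, totally ramified over $t_1$ and $t_2$ and \'etale elsewhere. By the
Hurwitz formula $E'$ has genus $\ell$. Let $X'$ be the normalization of
$X\times_EE'$. Near a point of $F_{t_i}$ the fibre product has the analytic
equation $u^\ell=v^\ell$, where $u$ is a coordinate on $E'$ and $v$ is an
equation of $G_i$. Hence $X'\to X$ is \'etale of degree $\ell$. The general
fibre of $X'\to E'$ is a fibre of $f$, so $X'$ is connected. It is a minimal
surface of general type with a pencil of genus $\ell$, and Theorem
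\ref{arakelov}, i), gives
\[
\ell K_X^2=K_{X'}^2\ge 8(\ell-1)(g-1)\ge 8\ell.
\]
This contradicts Proposition \ref{seven}.
\end{proof}

It remains to identify the Albanese image.

\begin{prop}\label{theta}
If $X$ has no pencil of genus $\ge 2$, then $Y$ is a theta divisor.
\end{prop}
\begin{proof}
Set $T:=\Pic^0(A)=\Pic^0(X)$. For $y\in A$ let $Q_y$ be the restriction to
$\{y\}\times T$ of the normalized Poincar\'e bundle of $A\times T$. The map
$y\mapsto Q_y$ is an isomorphism $A\to\Pic^0(T)$. Let $\cP$ be the pull-back of
the Poincar\'e bundle to $X\times T$, let $\rho$ and $\pi$ be the projections
onto $X$ and $T$, and put
\[
\cL:=\rho^*\omega_X\otimes\cP,\qquad R^j:=R^j\pi_*\cL.
\]

\noindent{\em Step 1: the sheaves $R^j$.}
For nontrivial $P\in T$, Proposition \ref{vanishing} and Serre duality give
$h^1(\omega_X\otimes P)=h^2(\omega_X\otimes P)=0$, and so
$h^0(\omega_X\otimes P)=1$. Hence $R^1$ and $R^2$ vanish outside the origin, and
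$R^0$ has rank one. Locally $R^0$ is the kernel of a map of free sheaves of
finite rank (cf. \cite{mumford}, \S 5). It is therefore reflexive, and a
reflexive sheaf of rank one on a smooth variety is invertible (cf.
\cite{reflexive}, Propositions 1.1 and 1.9). We write $R^0=M\inv$.

We claim that $R^2$ is the skyscraper sheaf $\C_0$ of length one. The top direct
image commutes with base change and $h^2(\omega_X)=1$, so $R^2\simeq\OO_Z$ for a
subscheme $Z$ supported at $0$. Suppose that $Z$ contains a subscheme
$Z'\simeq\Spec\C[\epsilon]/(\epsilon^2)$. Viewed as a sheaf on $X$, the
restriction of $\cP$ to $X\times Z'$ is an extension $\cE$ of $\OO_X$ by
$\OO_X$. Its class in $H^1(\OO_X)$ is the nonzero tangent vector to $\Pic^0(X)$
defined by $Z'$. So the extension does not split, and
$h^2(\omega_X\otimes\cE)=h^0(\cE^\vee)=1$. But base change gives
$h^2(\omega_X\otimes\cE)=\dim (R^2\otimes\OO_{Z'})=2$. Hence $Z$ is reduced, as
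claimed.
\smallskip

\noindent{\em Step 2: for $y\notin Y$, the space $H^0(T,M\otimes Q_y)$ is
spanned by one section $s_y$, and $s_y(0)\ne 0$.}
For a line bundle $N$ on $T$ consider the Leray spectral sequence
\[
E_2^{i,j}=H^i(T,R^j\otimes N)\Longrightarrow
H^{i+j}(X\times T,\cL\otimes\pi^*N).
\]
By Step 1 we have $E_2^{1,1}=E_2^{2,1}=0$. So $E_2^{0,2}$ and $E_2^{3,0}$ are
unchanged on the third page, and $d_3$ is a map
\[
\delta_N\colon H^0(T,\C_0\otimes N)\longrightarrow H^3(T,M\inv\otimes N),
\]
functorial in $N$, with kernel $E_\infty^{0,2}$ and cokernel $E_\infty^{3,0}$.

Take $N=Q_y\inv$ with $y\notin Y$. For every $x\in X$, the restriction of
$\cL\otimes\pi^*N$ to $\{x\}\times T$ is the nontrivial bundle $Q_{a(x)-y}$. By
Theorem \ref{abelian}, ii), all direct images of $\cL\otimes\pi^*N$ under $\rho$
vanish. Thus the spectral sequence converges to zero, and $\delta_N$ is an
isomorphism. Serre duality on $T$ now gives $h^0(M\otimes Q_y)=1$. View a
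generator $s_y$ as a map $Q_y\inv\to M$. By functoriality the following square
commutes:
\[
\begin{CD}
H^0(T,\C_0\otimes Q_y\inv)@>{\sim}>>H^3(T,M\inv\otimes Q_y\inv)\\
@V{s_y(0)}VV @VV{s_y}V\\
H^0(T,\C_0\otimes M)@>{\delta_M}>>H^3(T,\OO_T).
\end{CD}
\]
The right vertical arrow is Serre dual to the map
$H^0(\OO_T)\to H^0(M\otimes Q_y)$ that sends $1$ to $s_y$, so it is nonzero.
Therefore $s_y(0)\ne 0$.
\smallskip

\noindent{\em Step 3: conclusion.}
Fix $y_0\notin Y$. If $M$ is not ample, then by Theorem \ref{abelian}, i), the
divisor of $s_{y_0}$ is invariant under a nonzero abelian subvariety $T'$ of
$T$. This divisor misses $0$, so it misses $T'$, and $M\otimes Q_{y_0}$ is
trivial on $T'$. For each $y\notin Y$, the section $s_y$ then restricts to a
nonzero section of $Q_{y-y_0}|_{T'}\in\Pic^0(T')$, so this bundle is trivial.
That is impossible, because $A\setminus Y$ is dense in $A$ and the restriction
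$\Pic^0(T)\to\Pic^0(T')$ is surjective. Hence $M$ is ample.

By Step 2 and Theorem \ref{abelian}, iii), we have $M=\OO_T(\Theta)$ for a theta
divisor $\Theta$, and there is an isomorphism $\lambda\colon T\to A$ with
$M\otimes Q_{\lambda(z)}\simeq t_z^*M$. If $z\in\Theta$, then the section of
$t_z^*M$ vanishes at $0$, so $\lambda(z)\in Y$ by Step 2. Since $Y$ is
irreducible, the divisor $\lambda(\Theta)$ equals $kY$ for some $k\ge 1$.
Finally $k^3Y^3=\Theta^3=6$ forces $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{pencil} we may assume that $X$ has no pencil of genus
$\ge 2$. Then $Y$ is an irreducible theta divisor by Proposition \ref{theta}. By
Theorem \ref{abelian}, iv), it is birational to a surface $S$ as in Example 1.
Let $d$ be the degree of $X\to Y$. On a suitable blow-up $\tilde X$ of $X$ we
get a morphism $\psi\colon\tilde X\to S$ of degree $d$. The divisor
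$K_{\tilde X}-\psi^*K_S$ is effective, so for all $m>0$
\[
h^0(X,mK_X)=h^0(\tilde X,mK_{\tilde X})\ge h^0(\tilde X,m\psi^*K_S).
\]
Both $K_X$ and $\psi^*K_S$ are nef. Comparing leading terms as $m\to\infty$, we
find $K_X^2\ge(\psi^*K_S)^2=6d$. Proposition \ref{seven} now gives $d=1$. Thus
$X$ and $S$ are birational minimal surfaces of general type, and so
$X\simeq S$.
\end{proof}

\begin{thebibliography}{BLNP}

\bibitem[BLNP]{blnp} M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi,
{\em On the bicanonical map of irregular varieties},
J. Algebraic Geom. {\bf 21} (2012), 445--471.

\bibitem[Be1]{appendice} A. Beauville,
{\em L'in\'egalit\'e $p_g\ge 2q-4$ pour les surfaces de type g\'en\'eral},
appendix to a paper of O. Debarre,
Bull. Soc. Math. France {\bf 110} (1982), 343--346.

\bibitem[Be2]{annulation} A. Beauville,
{\em Annulation du $H^1$ pour les fibr\'es en droites plats},
Complex algebraic varieties (Bayreuth, 1990),
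Lecture Notes in Math. {\bf 1507}, Springer, 1992, 1--15.

\bibitem[CCM]{ccm} F. Catanese, C. Ciliberto, M. Mendes Lopes,
{\em On the classification of irregular surfaces of general type with
nonbirational bicanonical map},
Trans. Amer. Math. Soc. {\bf 350} (1998), 275--308.

\bibitem[CP]{cp} A. Causin, G. P. Pirola,
{\em Hermitian matrices and cohomology of K\"ahler varieties},
arXiv:math/0606757.

\bibitem[Hac]{fourier} C. D. Hacon,
{\em Fourier transforms, generic vanishing theorems and polarizations of
abelian varieties}, Math. Z. {\bf 235} (2000), 717--726.

\bibitem[HP]{hp} C. D. Hacon, R. Pardini,
{\em Surfaces with $p_g=q=3$},
Trans. Amer. Math. Soc. {\bf 354} (2002), 2631--2638.
Statement numbers refer to arXiv:math/0104048.

\bibitem[Har]{reflexive} R. Hartshorne,
{\em Stable reflexive sheaves}, Math. Ann. {\bf 254} (1980), 121--176.

\bibitem[JLT]{jlt} Z. Jiang, M. Lahoz, S. Tirabassi,
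{\em Characterization of products of theta divisors}, arXiv:1303.6554.

\bibitem[LB]{LB} H. Lange, C. Birkenhake,
{\em Complex abelian varieties},
Grundlehren Math. Wiss. {\bf 302}, Springer, 1992.

\bibitem[LP]{lp} R. Lazarsfeld, M. Popa,
{\em Derivative complex, BGG correspondence, and numerical inequalities for
compact K\"ahler manifolds}, Invent. Math. {\bf 182} (2010), 605--633.

\bibitem[Mu]{mumford} D. Mumford,
{\em Abelian varieties}, Oxford University Press, 1970.

\bibitem[Pa]{pareschi} G. Pareschi,
{\em Basic results on irregular varieties via Fourier--Mukai methods},
Current developments in algebraic geometry, MSRI Publ. {\bf 59}, 2011.

\bibitem[Pi]{piro} G. P. Pirola,
{\em Surfaces with $p_g=q=3$},
Manuscripta Math. {\bf 108} (2002), 163--170.

\end{thebibliography}
\end{document}
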